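\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amscd}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}

\begin{document}

\title[Subadditivity and uniruled bases]{Subadditivity of the Kodaira Dimension Detects Uniruledness of the Base in Positive Characteristic}
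\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a smooth projective variety over an algebraically closed field of positive characteristic. We prove that $Z$ is uniruled if and only if there is a separable surjective morphism $f:X\to Z$ from a smooth projective variety such that $K_X$ is $f$-nef and $f$-big but not pseudo-effective. Thus Iitaka's inequality, with the fiber measured by its dualizing sheaf, fails over every uniruled base of non-negative Kodaira dimension. A base of general type satisfies the inequality for all such relatively minimal families exactly when it is not uniruled. If $Z$ is purely inseparably uniruled, the counterexamples have geometrically integral generic fiber.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to Z$ be a surjective morphism of smooth projective varieties over an algebraically closed field $k$. Let $F$ be its generic fiber, and let $\kappa_1(F)=\kappa(F,\omega_F)$ be the Iitaka dimension of the dualizing sheaf. Iitaka's conjecture $C_{n,m}$ is the inequality
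\begin{equation}\label{E:Iitaka}
\kappa(X)\geq \kappa_1(F)+\kappa(Z)
\end{equation}
in characteristic zero. After many special cases, among them \cite{Vie,Ka,Ko87}, a proof has been given in the recent preprint \cite{OAI}.

From now on $k$ has characteristic $p>0$. Then $F$ is regular, but it need not be smooth, even if $f$ is separable. For morphisms with connected fibers, \eqref{E:Iitaka} is known in the following situations, among others:
\begin{itemize}
\item[(1)] $F$ is a smooth curve, or $X$ is a surface (Chen and Zhang \cite{CZ});
\item[(2)] $F$ is smooth, $\dim X=3$ and $p>5$ (Ejiri and Zhang \cite{EZ});
\item[(3)] $F$ is smooth with non-nilpotent Hasse--Witt matrix and $Z$ is of general type (Patakfalvi \cite{Pa18});
\item[(4)] $F$ is smooth, $K_X$ is $f$-semi-ample and $Z$ is of general type (Ejiri \cite{Ej}).
\end{itemize}
See \cite{Zh,Pa20} for results that allow singular geometric fibers.

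Chen and Zhang suggested that $\kappa_1(F)$ is the right contribution of a non-smooth fiber, and they raised the problem of extending their theorem on surfaces to higher dimensions. Cascini, Ejiri, Koll\'ar and Zhang \cite{CEKZ} showed that some hypothesis is needed. Their counterexamples are maps between fiber powers of a surface over a curve. So the varieties are singular, and the base is built together with the total space. These bases are uniruled, and the authors proposed that \eqref{E:Iitaka} should hold when the base is not. This leads to the following question.

\begin{Question}\label{Q:main}
Over which bases $Z$ does the inequality \eqref{E:Iitaka} hold?
\end{Question}

We show that there are counterexamples over \emph{every} uniruled base with $\kappa(Z)\geq 0$, and that they can be chosen with smooth total space, separable and relatively minimal.

We call $f$ \emph{separable} if $k(X)/k(Z)$ is a separable extension, and a \emph{separable fibration} if moreover $k(Z)$ is algebraically closed in $k(X)$. A \emph{minimal family of general type} over $Z$ is a separable surjective morphism $f:X\to Z$ such that $X$ is smooth and projective and $K_X$ is $f$-nef and $f$-big. Its fibers need not be connected, and $\kappa_1(F)=\dim F$. The variety $Z$ is \emph{uniruled} if there is a dominant, generically finite rational map $\PP^1\times T\dashrightarrow Z$. It is \emph{purely inseparably uniruled} if this map can be chosen purely inseparable.

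\begin{Theorem}\label{T:fail}
Let $Z$ be a uniruled smooth projective variety. Then there is a minimal family of general type $f:X\to Z$ such that $K_X$ is not pseudo-effective. In particular $\kappa(X)=-\infty$, and \eqref{E:Iitaka} fails as soon as $\kappa(Z)\geq0$. If $Z$ is purely inseparably uniruled, then $f$ can be chosen to be a separable fibration.
\end{Theorem}

The last assertion applies, for instance, to all Zariski surfaces. The converse of Theorem \ref{T:fail} also holds.

\begin{Theorem}\label{T:hold}
Let $Z$ be a smooth projective variety which is not uniruled, and let $f:X\to Z$ be a minimal family of general type. Then $K_X$ is pseudo-effective, and so is $K_X-\epsilon f^*K_Z$ for some $\epsilon>0$.
\end{Theorem}

Together they answer Question \ref{Q:main} for these families when the base is of general type.

\begin{Corollary}\label{C:iff}
Let $Z$ be a smooth projective variety of general type. Then \eqref{E:Iitaka} holds for all minimal families of general type over $Z$ if and only if $Z$ is not uniruled.
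\end{Corollary}

The construction also shows that, over any base, a separable fibration can lose all but an arbitrarily small part of $K_Z$.

\begin{Theorem}\label{T:every}
Let $Z$ be a smooth projective variety of positive dimension, $A$ an ample divisor on $Z$, and $q>1$ a power of $p$. Then there is a separable fibration $f:X\to Z$ from a smooth projective variety such that
$$K_X\sim_\QQ \tfrac1q f^*(K_Z+A).$$
\end{Theorem}

Here is the plan for Theorem \ref{T:fail}. A uniruled $Z$ is the image of a smooth ruled variety $Y$ under an inseparable morphism, and the task is to remove the inseparability without changing the canonical class much. Take a $p$-nilpotent derivation $\partial$ of $k(Y)$ over $k(Z)$. It gives a regular vector field on the total space of a negative line bundle $\OO_Y(-A)$. We add $n$ variables $u_i$ and divide by the homogeneous vector field $\partial+\sum u_i^{e+1}\partial/\partial u_i$. The singular locus of the projective quotient has dimension bounded independently of $n$, while each new variable lowers the canonical class. So a general complete intersection misses this locus, and for the right $n$ its canonical class is exactly the pull-back of $K_Y+A$. This divides the degree of inseparability by $p$.

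The main obstacle is that the step must be repeated, while the cost $A$ can be paid only once: $K_Y$ has degree $-2$ on a ruling and $A$ has degree at least $1$. We therefore arrange that the adjoint divisor $K_Y+A$ is preserved from one step to the next. This forces us to use divisors $A$ that are big and semi-ample but not ample, for which Bertini's theorem can fail. Section \ref{S:prelim} isolates a class of such divisors that satisfies Bertini's theorem and is preserved by the construction.

Several ingredients have precedents. Twisting by a free action on a complete intersection is the method of Godeaux and Serre \cite{Se}. Diagonal quotients by infinitesimal groups appear in \cite{BM}, and vector fields of the form $\sum u_i^p\partial/\partial u_i$ in \cite{Hi}. That many copies of a non-smooth regular curve produce a Fano variety is the observation behind \cite[Section 3]{CEKZ}. Another recent pathology of smooth varieties with negative canonical class is the irregular Fano fourfold of \cite{WW}. Theorem \ref{T:hold} is the easier direction. It combines the relative bend-and-break of \cite{KMM}, the Frobenius jets of \cite{MS}, and the comparison of dualizing sheaves under a non-flat base change from \cite[Theorem 2.4]{CZ}.

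We do not settle \eqref{E:Iitaka} for smooth $F$. Over a non-uniruled base we treat only the case where $K_X$ is $f$-nef and $f$-big. We also do not know whether the fibers in Theorem \ref{T:fail} can be made connected over every uniruled base. The fibers of our examples have large dimension.

\section{Preliminaries and Notations}\label{S:prelim}

\textbf{Conventions:}
\begin{itemize}
\item Varieties are integral and defined over $k$.
\item Line bundles and Cartier divisors are written additively, and $\Pic(Y)_\QQ=\Pic(Y)\otimes\QQ$.
\item A finite universal homeomorphism of projective varieties induces an isomorphism on $\Pic(-)_\QQ$. It preserves nef, big and pseudo-effective classes, because a power of Frobenius factors through it.
\item A field extension is \emph{regular} if it is separable and the small field is algebraically closed in the large one.
\end{itemize}

\subsection{Admissible morphisms}

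\begin{Definition}\label{D:adm}
Let $Y$ be a smooth variety. A morphism $\phi:Y\to\bar Y$ is \emph{admissible} if $Y$ is a finite union of smooth locally closed subvarieties $Y_\alpha$, called \emph{strata}, such that each $\phi|_{Y_\alpha}$ factors as
$$Y_\alpha\longrightarrow S_\alpha\longrightarrow\bar Y,$$
where $S_\alpha$ is a smooth variety, the first map is smooth and surjective, and the second is unramified. The strata may overlap.

An \emph{admissible pair} $(Y,A)$ consists of a smooth projective variety $Y$ and a line bundle $A=\phi^*\bar A$, where $\phi:Y\to\bar Y$ is an admissible birational morphism to a projective variety and $\bar A$ is an ample line bundle. We do not require $\bar Y$ to be normal.
\end{Definition}

In an admissible pair, $A$ is nef and big. If $A$ is ample, then $(Y,A)$ is admissible.

\begin{Lemma}\label{L:Bertini}
Let $\phi:Y\to\bar Y$ be admissible, where $\bar Y$ is locally closed in $\PP^N$. Let $\Lambda\subset\PP^N$ be a general linear subspace of codimension $r<\dim\phi(Y)$. Then $\phi^{-1}(\Lambda)$ is a smooth variety of codimension $r$, and $\phi^{-1}(\Lambda)\to(\bar Y\cap\Lambda)_{\rm red}$ is admissible.
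\end{Lemma}

\begin{proof}
We use Bertini's theorems in the form of \cite[Th\'eor\`eme 6.3, Corollaire 6.11]{Jo}. They give the irreducibility of $\phi^{-1}(\Lambda)$. Since $S_\alpha\to\PP^N$ is unramified, they also show that the preimage of $\Lambda$ in $S_\alpha$ is empty or smooth of codimension $r$. The same then holds in $Y_\alpha$. So at each point of $\phi^{-1}(\Lambda)$ the $r$ equations of $\Lambda$ have independent differentials on a stratum, hence on $Y$. As new strata we take the connected components of the schemes $Y_\alpha\cap\phi^{-1}(\Lambda)$.
\end{proof}

\subsection{Quotients by derivations}

\begin{Lemma}\label{L:slice}
Let $B$ be a finitely generated $k$-algebra and $D$ a $k$-derivation of $B$ with $D^p=0$. Suppose that $D\tau=1$ for some $\tau\in B$. Put $B^D=\ker D$ and $\Pi=\sum_{a=0}^{p-1}(-\tau)^aD^a/a!$.
\begin{itemize}
\item[(a)] $B$ is a free $B^D$-module with basis $1,\tau,\dots,\tau^{p-1}$, and $D^{p-1}$ generates the $B$-module $\Hom_{B^D}(B,B^D)$. If $B$ is smooth, then so is $B^D$.
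\item[(b)] If the elements $b_\beta$ generate the $k$-algebra $B$, then $\tau^p$ and the elements $\Pi(D^ab_\beta)$, $0\le a<p$, generate $B^D$.
\item[(c)] Let $B\to B'$ be a homomorphism of such algebras that commutes with the derivations. Then $B'=B\otimes_{B^D}B'^D$. If $B\to B'$ is surjective or unramified, then so is $B^D\to B'^D$.
\end{itemize}
\end{Lemma}

\begin{proof}
From $D^p=0$ we get $D\Pi=0$ and $b=\sum_{a<p}\tau^a\,\Pi(D^ab)/a!$ for every $b\in B$. Applying powers of $D$ shows that $1,\dots,\tau^{p-1}$ are independent over $B^D$. The map $-D^{p-1}$ extracts the coefficient of $\tau^{p-1}$, so it generates the dual module. Regularity descends along faithfully flat maps. This proves (a).

Let $B''\subset B^D$ be the algebra generated by the elements in (b). The formula for $b_\beta$ gives $B=B''[\tau]=\sum_{a<p}B''\tau^a$, so $B''=B^D$. Part (c) follows from (a) and faithfully flat descent.
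\end{proof}

\section{Proof of Theorems \ref{T:fail} and \ref{T:every}}

Throughout this section $w=2p-1$. We use only that $w\geq3$ and $w\equiv-1\pmod p$.

\subsection{Removing one inseparable extension}

\begin{Proposition}\label{P:step}
Let $(Y,A)$ be an admissible pair, $g:Y\to Z$ a surjective morphism to a projective variety, and $a$ an integer. Let $k(Z)\subset\sM\subset k(Y)$ be a field such that $k(Y)/\sM$ is purely inseparable of degree $p$. Then there are an admissible pair $(Y_1,A_1)$ and a linear map $\lambda:\Pic(Y)_\QQ\to\Pic(Y_1)_\QQ$ with the following properties.
\begin{itemize}
\item[(1)] $k(Y_1)$ is a regular extension of $\sM$, and the inclusion $k(Z)\subset k(Y_1)$ comes from a morphism $g_1:Y_1\to Z$.
\item[(2)] $\lambda$ sends nef classes to nef classes, and $\lambda\circ g^*=g_1^*$.
\item[(3)] $K_{Y_1}=\lambda(K_Y+A)+aA_1$ in $\Pic(Y_1)_\QQ$.
\item[(4)] Let $L\in\Pic(Y)_\QQ$ and $t\in\QQ$. If $\lambda(L)+tA_1$ is pseudo-effective, then so is $L+\frac twA$.
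\end{itemize}
\end{Proposition}

\begin{proof}
\emph{Step 1. A vector field on the cone.} Write $A=\phi^*\bar A$ as in Definition \ref{D:adm}, and put
$$R=\bigoplus_{m\geq0}H^0(\bar Y,m\bar A),\qquad \bar\cY=\Spec R,\qquad \cY=\Spec_Y\bigoplus_{m\geq0}\OO_Y(mA).$$
The natural morphism $\pi:\cY\to\bar\cY$ is projective, birational and $\Gm$-equivariant. It maps the zero section to the vertex, and away from the vertex it is a base change of $\phi$. So $\pi$ is admissible, with the zero section and the $\Gm$-bundles over the $Y_\alpha$ as strata. On the open strata $\pi$ is unramified, because it is birational. We call the other strata \emph{small}.

Write $k(Y)=\sM(\theta)$. A non-zero rational section of $A$ is a homogeneous rational function $z$ of degree $1$ on $\cY$, and $k(\cY)=k(Y)(z)$. Let $\partial_0$ be the derivation of $k(\cY)$ over $\sM(z)$ with $\partial_0\theta=1$. It has degree $0$, and $\partial_0^p=0$.

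Choose a non-zero homogeneous $s\in R$ of positive degree such that $s$ vanishes on the small strata, $\pi$ is an isomorphism over $\Spec R[1/s]$, and $z\partial_0$ preserves $R[1/s]$. After replacing $s$ by a power, $sz\partial_0$ preserves both $R$ and $\OO_\cY$. Put
$$\partial=s^pz\,\partial_0 .$$
Since $\partial_0(s^pz)=0$, we have
\begin{equation}\label{E:partial}
\partial^p=0,\qquad \partial(R)\subset sR,\qquad \partial(\OO_\cY)\subset s\OO_\cY .
\end{equation}
From now on we multiply all degrees by $w$, so that sections of $mA$ have degree $wm$. Then $\partial$ is homogeneous of some degree $e>0$ with $e\equiv w\equiv-1\pmod p$.

\smallskip
\emph{Step 2. The quotient.} Let $u_1,\dots,u_n$ be variables of degree $1$. The number $n\geq3$ will be fixed in Step 5. On $\cY\times\mathbb A^n$ and on $\bar\cY\times\mathbb A^n$ consider the derivation
$$D=\partial+\delta,\qquad\text{where }\ \delta=\sum_{i=1}^nu_i^{e+1}\frac{\partial}{\partial u_i}.$$
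It is homogeneous of degree $e$. As $p$ divides $e+1$, we have $\delta^2u_i=0$, so $\delta^p=0$. The derivations $\partial$ and $\delta$ commute, and hence $D^p=0$. For $i\neq j$ put
$$m_{ij}=u_iu_j^{e+1}-u_ju_i^{e+1},\qquad U_{ij}=\{m_{ij}\neq0\},\qquad U=\bigcup U_{ij}\subset\mathbb A^n .$$
A point lies outside $U$ exactly when its non-zero coordinates all have the same $e$-th power. So $\mathbb A^n\setminus U$ is a finite union of lines. We have $Dm_{ij}=0$. On $U_{ij}$ the function $u_i$ is a unit, and the units $\tau=u_i^{-e}$ and $\ell=m_{ij}/u_i^{e+1}$ satisfy
$$D\tau=1,\qquad D\ell=0,\qquad \deg\ell=1 .$$

Let $\Spec B$ be a $\Gm$-stable affine open subset of $\cY\times U_{ij}$ or of $\bar\cY\times U_{ij}$. Lemma \ref{L:slice} applies to $B$. Moreover $B=B_0[\ell^{\pm1}]$ and $B^D=B_0^D[\ell^{\pm1}]$, where the subscript denotes the part of degree $0$. The schemes $\Spec B_0$ glue to
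$$V=(\cY\times U)/\Gm\qquad\text{and}\qquad \bar V=(\bar\cY\times U)/\Gm ,$$
and the schemes $\Spec B_0^D$ glue to varieties $Q$ and $\bar Q$. By Lemma \ref{L:slice}, the variety $Q$ is smooth and we have a cartesian square
\[\begin{CD}
V @>\rho>> Q\\
@VVV @VV\chi V\\
\bar V @>>> \bar Q
\end{CD}\]
whose horizontal maps are finite flat universal homeomorphisms of degree $p$. In particular $\chi$ is proper and birational. The elements of degree $1$ form a line bundle $\xi$ on each of the four varieties, compatibly with pull-back.

The variety $V$ is the total space of a line bundle over $Y\times(U/\Gm)\subset Y\times\PP^{n-1}$, and $\xi$ is the pull-back of $\OO_{\PP^{n-1}}(1)$. Let $h:V\to Y$ be the projection and $E\subset V$ the zero section. Then
\begin{equation}\label{E:E}
E\sim w\xi-h^*A,\qquad K_V\sim h^*K_Y-n\xi-E .
\end{equation}
By Lemma \ref{L:slice}(a), $D^{p-1}$ is a nowhere vanishing section of $\omega_{V/Q}\otimes\OO_V((p-1)e\xi)$. Therefore
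\begin{equation}\label{E:KQ}
\rho^*K_Q\sim h^*(K_Y+A)+\big((p-1)e-n-w\big)\xi .
\end{equation}

\smallskip
\emph{Step 3. The morphism $\chi$ is admissible.} On the open subset of $Q$ that corresponds to an open stratum of $\cY$, the morphism $\chi$ is unramified by Lemma \ref{L:slice}(c).

Let $\mathcal N\subset\cY$ and $\bar{\mathcal N}\subset\bar\cY$ be the zero schemes of $s$. By \eqref{E:partial}, $D$ preserves the ideal $(s)$, and it acts as $\delta$ on $\mathcal N\times U$ and on $\bar{\mathcal N}\times U$. Put $O_{ij}=\Spec\OO(U_{ij})_0^\delta$, which is smooth. We use $\ell$ to identify the chart $m_{ij}\neq0$ with the slice $\ell=1$. By Lemma \ref{L:slice}(c), this chart of $Q$ contains $\mathcal N\times O_{ij}$ as a closed subscheme supported on $\{s=0\}$. Likewise the chart of $\bar Q$ contains $\bar{\mathcal N}\times O_{ij}$, and $\chi$ restricts to $\pi\times\mathrm{id}$ between them. So the products of the small strata with the $O_{ij}$ satisfy Definition \ref{D:adm}, and they cover the rest of $Q$.

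\smallskip
\emph{Step 4. An embedding in a degree independent of $n$.} Let $S=R[u_1,\dots,u_n]^D$. This graded ring contains all $p$-th powers. So it is finitely generated, and $\Proj S$ is homeomorphic to $\Proj R[u_1,\dots,u_n]$. The variety $\bar Q$ is open in $\Proj S$. Since $\mathbb A^n\setminus U$ is a finite union of lines,
\begin{equation}\label{E:bad}
\dim(\Proj S\setminus\bar Q)=\dim Y+1 .
\end{equation}

We claim that there is an integer $d_0>0$, independent of $n$, with the following property. For every positive multiple $d$ of $d_0$, the space $S_d$ defines a morphism $\Proj S\to\PP(S_d)$ that is an immersion on $\bar Q$.

Fix homogeneous generators $r_\beta$ of $R$. The ring $B=R[u_1,\dots,u_n][1/m_{ij}]$ is generated by the $r_\beta$, the $u_l$ and $1/m_{ij}$. Lemma \ref{L:slice}(b) gives homogeneous generators $b$ of $B^D$, and then the elements $b/\ell^{\deg b}$ generate $B_0^D$. Each of them involves only $u_i$, $u_j$ and at most one further variable. Up to renaming the variables, they form a finite list that does not depend on $n$. So there is an integer $\nu>0$, independent of $n$, such that their products with $m_{ij}^\nu$ lie in $S$.

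Take $d_0$ divisible by $\nu(e+2)$ and by all the numbers $p\deg r_\beta$. Then $S_d$ contains a power of each $r_\beta$ and of each $u_l$, so it has no base points. Also $S_d/m_{ij}^{d/(e+2)}$ generates the ring $B_0^D$ of the chart $m_{ij}\ne0$. This proves the claim.

\smallskip
\emph{Step 5. The complete intersection.} Put $r=\dim Y+2$. Choose a multiple $d$ of $d_0$ so large that
\begin{equation}\label{E:n}
n:=rd+(p-1)e-w-a>r .
\end{equation}
This choice is not circular, because neither $e$ nor $d_0$ depends on $n$.

Let $\Lambda\subset\PP(S_d)$ be a general linear subspace of codimension $r$. By \eqref{E:bad}, its preimage in $\Proj S$ lies in $\bar Q$. Hence $\bar Y_1=(\bar Q\cap\Lambda)_{\rm red}$ is projective, and $\xi$ is ample on it. Let $Y_1$ be the preimage of $\Lambda$ in $Q$, and put $A_1=\xi|_{Y_1}$. By Step 3 and Lemma \ref{L:Bertini}, $Y_1$ is a smooth proper variety and $Y_1\to\bar Y_1$ is admissible. This morphism is surjective, and it is birational since $\Lambda$ is general.

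Let $W=\rho^{-1}(Y_1)_{\rm red}$. It is a proper subvariety of the quasi-projective variety $V$, so it is projective. As $W\to Y_1$ is a finite universal homeomorphism, $Y_1$ is projective too. Thus $(Y_1,A_1)$ is an admissible pair. Define $\lambda$ as the composite
$$\Pic(Y)_\QQ\xrightarrow{\ h^*\ }\Pic(W)_\QQ\cong\Pic(Y_1)_\QQ .$$
Property (3) follows from adjunction, \eqref{E:KQ} and \eqref{E:n}.

\smallskip
\emph{Step 6. Properties (1), (2) and (4).} The derivation $D$ kills $\sM$ but not $\theta$. Hence $\sM\subset k(Q)$ and
$$k(Q)\otimes_\sM k(Y)=k(V).$$
Since $k(V)$ is purely transcendental over $k(Y)$, the ring $k(Q)\otimes_\sM\overline\sM$ is a domain. So $k(Q)/\sM$ is regular, of transcendence degree $n$.

Choose a variety $Z'$ with function field $\sM$. Choose a dense open subset $Q'\subset Q$ that is smooth over $Z'$ and is embedded in $\PP(S_d)$. The geometric generic fiber of $Q'\to Z'$ is a smooth irreducible subvariety of $\PP(S_d)_{\overline\sM}$ of dimension $n>r$. By Bertini's theorem, its intersection with a general $\Lambda$ is non-empty, smooth and irreducible. A general $\Lambda$ defined over $k$ has this property, because a non-zero polynomial over $\overline\sM$ does not vanish at a general $k$-point. So $k(Y_1)/\sM$ is regular.

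Local functions on $Z$ are killed by $D$. Hence $g\circ h:V\to Z$ factors through $Q$, and this gives $g_1$. We have proved (1), and (2) is clear from the definition of $\lambda$.

The morphism $h:W\to Y$ is surjective, of relative dimension $n-r$. Its fibers are projective and affine over $U/\Gm$, so they are finite over $\PP^{n-1}$. Hence $\xi$ is $h$-ample on $W$, and
$$h_*(\xi^{n-r}\cdot[W])=\mu[Y]\qquad\text{with }\mu>0 .$$
The image of $E$ in $\bar Q$ has dimension $n-1$, because $\pi$ contracts the zero section. So the image of $E\cap W$ in $\bar Y_1$ has dimension at most $n-1-r$, and $E\cdot\xi^{n-r}\cdot[W]$ is numerically trivial. By \eqref{E:E},
$$h_*\big((h^*L+t\xi)\cdot\xi^{n-r}\cdot[W]\big)\equiv\mu\big(L+\tfrac twA\big).$$
Intersection with the semi-ample class $\xi$ and push-forward both preserve pseudo-effectivity. This proves (4).
\end{proof}

\subsection{Removing all inseparability}

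\begin{Proposition}\label{P:tower}
Let $(Y,A)$ be an admissible pair, $g:Y\to Z$ an inseparable surjective morphism to a projective variety, and $c\in\{0,1\}$. Then there are a smooth projective variety $X$, a separable surjective morphism $f:X\to Z$, a nef and big class $P\in\Pic(X)_\QQ$ and a linear map $\lambda:\Pic(Y)_\QQ\to\Pic(X)_\QQ$ such that:
\begin{itemize}
\item[(1)] if $k(Z)$ is separably closed in $k(Y)$, then $f$ is a separable fibration;
\item[(2)] $\lambda$ sends nef classes to nef classes, and $\lambda\circ g^*=f^*$;
\item[(3)] $K_X=\lambda(K_Y+A)+cP$;
\item[(4)] if $\lambda(L)+P$ is pseudo-effective, then so is $L+\frac12A$.
\end{itemize}
\end{Proposition}

\begin{proof}
Choose a transcendence basis of $k(Y)/k(Z)$, and let $\sL_0$ be the separable closure in $k(Y)$ of the field that it generates over $k(Z)$. Then $\sL_0/k(Z)$ is separable, and $k(Y)/\sL_0$ is purely inseparable of degree $p^N$ with $N\geq1$.

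Starting from $(Y_0,A_0)=(Y,A)$, we construct admissible pairs $(Y_j,A_j)$ over $Z$ and fields $\sL_j$ for $j\leq N$. They will be such that $\sL_j/k(Z)$ is separable and $k(Y_j)/\sL_j$ is purely inseparable of degree $p^{N-j}$.

Given these for $j-1$, choose a field $\sM$ of index $p$ in $k(Y_{j-1})$ that contains $\sL_{j-1}$. Apply Proposition \ref{P:step} with
$$a=c-1\ \text{ if }j<N,\qquad a=c\ \text{ if }j=N .$$
This gives $(Y_j,A_j)$ and a linear map $\lambda_j$. Let $\mathbf t$ be a separating transcendence basis of $k(Y_j)/\sM$. The finite extension $k(Y_j)/\sL_{j-1}(\mathbf t)$ has inseparable degree $[\sM:\sL_{j-1}]=p^{N-j}$. So we can take for $\sL_j$ the separable closure of $\sL_{j-1}(\mathbf t)$ in $k(Y_j)$.

Put $X=Y_N$ and $\lambda=\lambda_N\circ\dots\circ\lambda_1$. Then $k(X)=\sL_N$ is separable over $k(Z)$, and (2) holds. The separable closure of $k(Z)$ in $k(Y_j)$ is the same as in $\sM$, hence the same as in $k(Y_{j-1})$. This gives (1).

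Put $P_0=0$ and $P_j=\lambda_j(P_{j-1})+A_j$. Then $P=P_N$ is nef and big. By induction on $j$,
$$K_{Y_j}+A_j=\lambda_j\circ\dots\circ\lambda_1(K_Y+A)+cP_j\qquad(j<N),$$
and the last step gives (3).

Finally, write $L_j=\lambda_j\circ\dots\circ\lambda_1(L)$. We have
$$L_j+P_j+\tfrac12A_j=\lambda_j(L_{j-1}+P_{j-1})+\tfrac32A_j .$$
If this class is pseudo-effective, then so is $L_{j-1}+P_{j-1}+\frac3{2w}A_{j-1}$, by Proposition \ref{P:step}(4). Since $w\geq3$, so is $L_{j-1}+P_{j-1}+\frac12A_{j-1}$. Descending induction on $j$ proves (4).
\end{proof}

\subsection{Proof of Theorem \ref{T:fail}}
We need the following model of a covering family of rational curves. It is constructed in the Appendix.

\begin{Proposition}\label{P:ruled}
Let $Z$ be a uniruled projective variety. Then there are an admissible pair $(Y,A)$ and an inseparable surjective morphism $g:Y\to Z$ such that:
\begin{itemize}
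\item[(1)] $Y$ is covered by curves $C$ with $K_Y\cdot C=-2$ and $A\cdot C=1$;
\item[(2)] $K_Y+A+g^*H$ is nef for some ample divisor $H$ on $Z$;
\item[(3)] if $Z$ is purely inseparably uniruled, then $k(Z)$ is separably closed in $k(Y)$.
\end{itemize}
\end{Proposition}

Apply Proposition \ref{P:tower} to these data with $c=1$. The class
$$K_X+f^*H=\lambda(K_Y+A+g^*H)+P$$
is nef and big, so $f$ is a minimal family of general type. It is a separable fibration if $Z$ is purely inseparably uniruled. If $K_X$ were pseudo-effective, then so would be $K_Y+\frac32A$, by Proposition \ref{P:tower}(4). But this class has degree $-\frac12$ on the covering curves $C$. \qed

\subsection{Proof of Theorem \ref{T:every}}
Let $g:Y\to Z$ be the $k$-linear $q$-power Frobenius morphism with target $Z$. So $Y$ is the scheme $Z$ with its $k$-structure twisted. Let $A_Y$ be the divisor $A$ regarded on $Y$. Then $g^*(K_Z+A)\sim q(K_Y+A_Y)$. Proposition \ref{P:tower} with $c=0$ gives a separable fibration $f:X\to Z$ with
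$$K_X=\lambda(K_Y+A_Y)=\tfrac1qf^*(K_Z+A)$$
in $\Pic(X)_\QQ$. \qed

\section{Proof of Theorem \ref{T:hold}}

The hypotheses and the conclusions are unchanged by an extension of the algebraically closed ground field, so we assume that $k$ is uncountable. Then no rational curve passes through a very general point of $Z$.

We use the duality between pseudo-effective divisors and movable curves, which holds in every characteristic \cite[Theorem 2.22]{FL}. It implies that a divisor on $X$ is pseudo-effective if it has non-negative degree on all curves through a very general point.

\begin{Lemma}\label{L:bb}
Let $f:X\to Z$ be a morphism of projective varieties, with $X$ smooth and $K_X$ $f$-nef. Let $z\in Z$ be a point that lies on no rational curve. Then $K_X\cdot C\geq0$ for every curve $C\subset X$ that meets $f^{-1}(z)$.
\end{Lemma}

\begin{proof}
This is the relative bend-and-break argument of \cite{KMM}. Suppose that $K_X\cdot C<0$. Then $C$ is not contracted by $f$. Composing the normalization of $C$ with a Frobenius morphism, we get a smooth projective curve $\Gamma$, a point $o\in\Gamma$ and a morphism $\sigma:\Gamma\to X$ with
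\begin{equation}\label{E:deg}
-\deg\sigma^*K_X>g(\Gamma)\dim X ,
\end{equation}
such that $\gamma=f\sigma$ is non-constant and $\gamma(o)=z$. Among the lifts of $\gamma$ that satisfy \eqref{E:deg}, choose $\sigma$ of least degree with respect to an ample divisor on $X$.

By \eqref{E:deg} and \cite[Theorem II.1.7]{Ko96}, $\sigma$ moves in a non-constant family that fixes the image of $o$. We take this family over an open subset of a smooth projective curve $B$, and obtain a rational map $\Phi:\Gamma\times B\dashrightarrow X$.

Suppose that $f\Phi$ varies with the parameter. By the rigidity lemma, it is then undefined at some point of $\{o\}\times B$. Resolving it produces a rational curve through $z$, which is impossible. So every member of the family lifts $\gamma$.

By the rigidity lemma again, $\Phi$ is undefined at some point $(o,b)$. Resolve $\Phi$ and take the fiber over $b$. We find $\sigma_*\Gamma\equiv\sigma'_*\Gamma+C'$, where $\sigma'$ lifts $\gamma$ and $C'\neq0$ is an effective cycle contracted by $f$. As $K_X\cdot C'\geq0$, the map $\sigma'$ satisfies \eqref{E:deg}. It has smaller degree than $\sigma$, a contradiction.
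\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hold}]
Lemma \ref{L:bb} shows that $K_X$ is pseudo-effective. Put $m=\dim Z$ and $d=\dim X-m$. Since $K_X$ is $f$-big, we can write
\begin{equation}\label{E:big}
bK_X+f^*H\sim A+E,
\end{equation}
where $b$ is a positive integer, $H$ is ample on $Z$, $A$ is very ample on $X$, and $E$ is effective.

Let $x\in X$ be a very general point. Then $f$ is smooth at $x$, the point $x$ is not on $E$, and no rational curve passes through $z=f(x)$. Let $\sigma:\Gamma\to X$ be a morphism from a smooth projective curve, with $\sigma(o)=x$ for some $o\in\Gamma$. It suffices to prove
\begin{equation}\label{E:goal}
\deg\sigma^*\big((1+(d+2)b)K_X-f^*K_Z\big)\geq0 .
\end{equation}
This is clear if $\gamma=f\sigma$ is constant, so we assume that it is not.

\smallskip
\emph{Step 1. Base change to $\Gamma$.} The scheme $X\times_Z\Gamma$ is smooth of dimension $d+1$ at $x_0=(x,o)$. Let $X_0$ be its irreducible component through $x_0$, with the reduced structure. It contains the graph of $\sigma$. Let $\omega$ be the dualizing sheaf of $X_0$.

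The scheme $X\times_Z\Gamma$ is the preimage of the graph $\Gamma_\gamma\subset Z\times\Gamma$ under $\varphi=f\times\mathrm{id}$. This graph is smooth of codimension $m$, with normal bundle $\gamma^*T_Z$. Apply $\mathcal Ext^m(-,\omega_{X\times\Gamma})$ to the natural map $L\varphi^*\OO_{\Gamma_\gamma}\to\OO_{X_0}$. We obtain a homomorphism
\begin{equation}\label{E:omega}
\omega\longrightarrow(\omega_{X/Z}\boxtimes\omega_\Gamma)|_{X\times_Z\Gamma}.
\end{equation}
It is an isomorphism at $x_0$, because $\varphi$ is flat there.

\smallskip
\emph{Step 2. A section that does not vanish at $x_0$.} We denote pull-backs from $X$ to $X_0$ by the same letters. Let $F_o$ be the fiber of $X_0\to\Gamma$ over $o$, and put $M=bK_X+F_o$. A curve in $X_0$ either lies in a fiber or meets $F_o$. So $K_X$ is nef on $X_0$, by Lemma \ref{L:bb}.

Let $C\subset X_0$ be a curve through $x_0$. If $C\not\subset F_o$, then $F_o\cdot C\geq\mult_{x_0}C$. If $C\subset F_o$, then $bK_X\cdot C\geq A\cdot C\geq\mult_{x_0}C$ by \eqref{E:big}. Let $\mu:\tilde X_0\to X_0$ be the blow-up of $x_0$, with exceptional divisor $G$. We have shown that $\mu^*M-G$ is nef.

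For an integer $a>\deg\gamma^*H$, the divisor
$$N=aM-E\equiv(a-1)bK_X+(a-1-\deg\gamma^*H)F_o+(A+F_o)$$
is ample on $X_0$. Hence $\mu^*(N+M)-G$ is ample. By Fujita's vanishing theorem \cite{Fu}, there is an integer $j>0$ such that
$$H^1\big(\tilde X_0,\ \mu^*(\omega(jN+lM))(-lG)\big)=0\qquad\text{for all }l\geq j .$$
Let $\mathfrak m$ be the ideal of $x_0$. The global sections of $\omega(jN+lM)$ therefore surject onto its quotient modulo $\mathfrak m^l$. Since $x_0\notin E$, the same holds for $\omega((ja+l)M)$.

Let $q$ be a large power of $p$, and take $l=q(d+2)-ja\geq q(d+1)$. Then $\mathfrak m^l\subset\mathfrak m^{[q]}$. The trace of the $q$-power Frobenius $\mathrm{Fr}$ gives a map
$$\mathrm{Fr}_*\big(\omega(q(d+2)M)\big)\longrightarrow\omega((d+2)M).$$
It is surjective at the smooth point $x_0$, and it sends multiples of $\mathfrak m^{[q]}$ to multiples of $\mathfrak m$. It follows, as in \cite{MS}, that $\omega((d+2)M)$ has a global section that does not vanish at $x_0$.

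\smallskip
\emph{Step 3. Conclusion.} Apply \eqref{E:omega} to this section and restrict it to the graph of $\sigma$. We get a non-zero section of a line bundle on $\Gamma$, so
$$\deg\sigma^*(K_X-f^*K_Z)+2g(\Gamma)-2+(d+2)\big(b\deg\sigma^*K_X+1\big)\geq0 .$$
Thus the left side of \eqref{E:goal} is at least $-2g(\Gamma)-d$. Composing $\sigma$ with Frobenius morphisms multiplies that side by arbitrary powers of $p$ and does not change the genus. This proves \eqref{E:goal}, and hence the theorem with $\epsilon=1/(1+(d+2)b)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:iff}]
If $Z$ is uniruled, apply Theorem \ref{T:fail}. Suppose that it is not. Since $K_Z$ is big, Theorem \ref{T:hold} shows that $lK_X-f^*H$ is pseudo-effective for large $l$. By \eqref{E:big}, the divisor $(b+l)K_X$ is big. So $\kappa(X)=\dim X=\kappa_1(F)+\kappa(Z)$.
\end{proof}

\section{Appendix: A smooth model for a family of rational curves}

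We prove Proposition \ref{P:ruled}. Alterations replace resolution of singularities. To keep the fibers over $Z$ connected, we use a Galois alteration and then twist by a free action of its group.

Let $\alpha:\PP^1\times T_0\dashrightarrow Z$ be dominant and generically finite, and purely inseparable if possible. After composing with the Frobenius of $\PP^1$, we may assume that $\alpha$ is inseparable.

\smallskip
\emph{Step 1. Stable reduction.} The map $\alpha$ and the point $\infty\in\PP^1$ define a $1$-pointed stable map of genus $0$ to $Z$ over $k(T_0)$. The stack of such maps of a given degree is a proper algebraic stack with finite diagonal \cite{AO}. It admits a proper surjection from a projective scheme \cite{Ol}. Hence our stable map extends over a projective model $T_1$ of a finite normal extension of $k(T_0)$. Replacing $T_1$ by a higher model, we may assume that $G_1=\operatorname{Aut}(k(T_1)/k(T_0))$ acts on $T_1$.

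By \cite[Theorem 7.3]{dJ}, there are a smooth projective variety $T_2$, a finite group $G\subset\operatorname{Aut}(T_2)$ that surjects onto $G_1$, and an equivariant alteration $T_2\to T_1$ with two properties. First, $k(T_2)^G$ is purely inseparable over $k(T_1)^{G_1}$, hence over $k(T_0)$. Second, the pulled-back curve $\cC_2\to T_2$ is smooth outside a $G$-stable simple normal crossing divisor, in which the $G$-orbit of each component is smooth.

The group $G$ acts on the generic fiber of $\cC_2$, preserving the marked point and the map to $Z$. This action extends to $\cC_2$, because the schemes of isomorphisms between stable maps are finite over the normal variety $T_2$.

\smallskip
\emph{Step 2. The twist.} By \cite{Se}, there is a smooth projective variety $T'$ with a free action of $G$. Put
$$T=(T_2\times T')/G,\qquad \cC=(\cC_2\times T')/G .$$
Then $T$ is smooth and projective, and $\cC\to T$ is a family of $1$-pointed stable maps to $Z$. It is smooth outside a simple normal crossing divisor $\Delta=\sum\Delta_i$, and its generic fiber is the base change of $\alpha$ to $k(T)$.

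The geometric generic fiber of $T\to T_2/G$ is a base change of $T'$. So $k(T_0)$ is separably closed in $k(T)$, and $k(\PP^1\times T_0)$ is separably closed in $k(\cC)$. Therefore $k(\cC)/k(Z)$ is inseparable, and $k(Z)$ is separably closed in $k(\cC)$ if $\alpha$ is purely inseparable. This gives (3) for every birational model of $\cC$.

\smallskip
\emph{Step 3. A smooth total space.} We adapt the method of \cite[Section 3]{dJ}. At a node of a fiber, $\cC$ is formally given by $xy=\prod t_i^{a_i}$, where $t_i$ is an equation of $\Delta_i$. It is smooth there if and only if $\sum a_i=1$.

Every geometric fiber is a tree of rational curves. We call the component that carries the marked point its \emph{root}. Over the generic point of $\Delta_i$, take the components at even distance from the root, and let $B_i\subset\cC$ be the closure of their union.

At a node with $a_i>0$, the two branches over $\Delta_i$ belong to adjacent components. So the ideal of $B_i$ there is $(x,t_i)$, after possibly exchanging $x$ and $y$. At all other points the preimage of $\Delta_i$ is normal, and $B_i$ is Cartier. Blowing up $B_i$ therefore changes only the nodes with $a_i>0$ and $\sum a_j\geq2$. It replaces each of them by a $\PP^1$ that carries two nodes,
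$$xy'=t_i\qquad\text{and}\qquad x'y=t_i^{-1}\prod t_j^{a_j}.$$
The result is again a projective family of pointed nodal curves of genus $0$. Its relative dualizing sheaf is the pull-back of the old one. Doing this once for each $i$ lowers the maximum of $\sum a_j$, unless that maximum is $1$.

After finitely many rounds we reach a smooth projective variety $Y$. It comes with a nodal family $\psi:Y\to T$, a section $\Sigma$ in the smooth locus of $\psi$, and a morphism $g:Y\to Z$.

\smallskip
\emph{Step 4. The divisor $A$.} On every fiber, $\OO_Y(\Sigma)$ is globally generated, with $h^0=2$ and $h^1=0$. So it defines a birational morphism
$$\phi:Y\to\bar Y=\PP(\psi_*\OO_Y(\Sigma)),$$
which maps the root of each fiber isomorphically and contracts the other components. Put $A=\Sigma+\psi^*A_T$, with $A_T$ sufficiently ample on $T$. Then $A$ is the pull-back of an ample line bundle on $\bar Y$, and the general fibers of $\psi$ satisfy (1).

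Let $H$ be three times an ample divisor on $Z$. By stability, $K_{\cC/T}+\Sigma+H$ is ample over $T$, where we omit the pull-back from the notation. So for $A_T$ sufficiently ample,
$$K_Y+A+g^*H=K_{Y/T}+\Sigma+g^*H+\psi^*(K_T+A_T)$$
is the pull-back of an ample divisor on $\cC$. This gives (2).

\smallskip
\emph{Step 5. The morphism $\phi$ is admissible.} Let $T^\circ$ be a connected component of a locally closed stratum of $(T,\Delta)$, and put $Y^\circ=\psi^{-1}(T^\circ)$. Every node of $Y$ has the form $xy=t_i$. So the locus of nodes in $Y^\circ$ is \'etale over $T^\circ$, and the normalization of $Y^\circ$ is smooth and proper over $T^\circ$. We divide $Y^\circ$ into three smooth parts.

The locus of nodes is unramified over $T$, hence over $\bar Y$. On the roots with the nodes removed, $\phi$ is unramified, because it is so on each fiber of $\psi$. On the remaining part, $\phi$ is constant on each component of each fiber. So it factors there through the Stein factorization of the normalization of $Y^\circ$ over $T^\circ$. That scheme is \'etale over $T^\circ$, so the map to it is smooth and its map to $\bar Y$ is unramified.

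The connected components of these parts are strata as in Definition \ref{D:adm}. Hence $(Y,A)$ is an admissible pair, and Proposition \ref{P:ruled} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AO} D. Abramovich and F. Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. 276 (2001), 89--100.

\bibitem{BM} E. Bombieri and D. Mumford, \emph{Enriques' classification of surfaces in char.\ $p$, III}, Invent. Math. 35 (1976), 197--232.

\bibitem{CEKZ} P. Cascini, S. Ejiri, J. Koll\'ar and L. Zhang, \emph{Subadditivity of Kodaira dimension does not hold in positive characteristic}, Comment. Math. Helv. 96 (2021); arXiv:2003.13206.

\bibitem{CZ} Y. Chen and L. Zhang, \emph{The subadditivity of the Kodaira dimension for fibrations of relative dimension one in positive characteristics}, Math. Res. Lett. 22 (2015); arXiv:1305.6024.

\bibitem{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

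\bibitem{Ej} S. Ejiri, \emph{Numerical Kodaira dimension of algebraic fiber spaces in positive characteristic}, arXiv:2212.09245.

\bibitem{EZ} S. Ejiri and L. Zhang, \emph{Iitaka's $C_{n,m}$ conjecture for 3-folds in positive characteristic}, Math. Res. Lett. 25 (2018); arXiv:1604.01856.

\bibitem{Fu} T. Fujita, \emph{Vanishing theorems for semipositive line bundles}, Lecture Notes in Math. 1016, Springer, 1983, 519--528.

\bibitem{FL} M. Fulger and B. Lehmann, \emph{Zariski decompositions of numerical cycle classes}, J. Algebraic Geom. 26 (2017), 43--106.

\bibitem{Hi} M. Hirokado, \emph{A non-liftable Calabi--Yau threefold in characteristic 3}, Tohoku Math. J. 51 (1999), 479--487.

\bibitem{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem{Ka} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985), 1--46.

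\bibitem{Ko87} J. Koll\'ar, \emph{Subadditivity of the Kodaira dimension: fibers of general type}, Adv. Stud. Pure Math. 10 (1987), 361--398.

\bibitem{Ko96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. 36 (1992), 765--779.

\bibitem{MS} M. Musta\c t\u a and K. Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. 358 (2014), 861--878.

\bibitem{Ol} M. Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. 198 (2005), 93--106.

\bibitem{OAI} OpenAI, \emph{Projective Hodge lines and ordinary Iitaka subadditivity}, preprint, September 2026, github.com/openai/math.

\bibitem{Pa18} Zs. Patakfalvi, \emph{On subadditivity of Kodaira dimension in positive characteristic over a general type base}, J. Algebraic Geom. 27 (2018); arXiv:1308.5371.

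\bibitem{Pa20} Zs. Patakfalvi, \emph{Pseudo-effectivity of the relative canonical divisor and uniruledness in positive characteristic}, arXiv:2009.07158.

\bibitem{Se} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico, 1958, 24--53.

\bibitem{Vie} E. Viehweg, \emph{Canonical divisors and the additivity of the Kodaira dimension for morphisms of relative dimension one}, Compositio Math. 35 (1977), 197--223.

\bibitem{WW} J. Waldron and J. Witaszek, \emph{An irregular smooth Fano fourfold in positive characteristic}, arXiv:2609.29924.

\bibitem{Zh} L. Zhang, \emph{Subadditivity of Kodaira dimensions for fibrations of three-folds in positive characteristics}, Adv. Math. 354 (2019); arXiv:1601.06907.

\end{thebibliography}

\end{document}
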